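\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\row}{row}
\def\F{{\mathbb F}}

\title{Volume growth inequalities for quantum codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to absolute constants, how fast the balls in the connectivity graph of a commuting projector code must grow, given its rate and its distance. As a consequence we settle the question of Lu and Ding whether the Bravyi--Poulin--Terhal bounds hold without a doubling assumption. For graphs of quadratic growth they do: $kd^2=O(n)$. For growth $O(r^\beta)$ with $\beta>2$ they fail, and the optimal replacements are $d=O(n^{1-1/\beta}\log n)$ and $k\,(d/\log^\beta d)^{2/(\beta-1)}=O(n)$. The main inequality is equally sharp for all faster growth rates, up to that of expanders.
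\end{abstract}

\maketitle

\section{Introduction}

How much room does a quantum code need? Suppose that $k$ logical qubits are encoded in $n$ physical ones with distance $d$, and that the checks are local in the lattice $\mathbb Z^\beta$, $\beta\ge2$. Bravyi and Terhal \cite{bt} and Bravyi, Poulin and Terhal \cite{bpt} proved that
\begin{equation}
\label{equation:bpt}
d=O(n^{1-1/\beta}),\qquad k\,d^{2/(\beta-1)}=O(n).
\end{equation}
Both estimates are now known to be optimal \cite{portnoy,wb,lwh}.

Codes on other geometries, fractal ones in particular, were studied in \cite{zjd,bk,lfl}. The strongest result in the direction of \eqref{equation:bpt} that we know of is due to Lu and Ding \cite{ld}. It applies to graphs whose balls of radius $r$ have $O(r^\beta)$ vertices and which are, in addition, uniformly \emph{doubling}: every ball is covered by boundedly many balls of half the radius. Lu and Ding also saturate their bounds for every real $\beta\ge 2$. In \cite[Section~5]{ld} they ask whether the bounds extend beyond doubling graphs, or else what the sharp obstructions are in the non-doubling regimes leading up to expanders.

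We answer both parts of this question. Theorem~\ref{theorem:growth} gives an obstruction valid on every graph, and Theorem~\ref{theorem:construction} shows that volume growth imposes no other.

\subsection{Growth formulation of the trade-off}

\begin{definition}
A \emph{commuting projector code} on a set $V$ of $n$ qubits is the image of a product $\Pi=\prod_a\Pi_a$ of commuting orthogonal projectors, called \emph{checks}. We write its dimension as $2^k$ and always assume $k\ge1$. A set $A\subseteq V$ is \emph{correctable} if $\Pi O\Pi$ is a scalar multiple of $\Pi$ for every operator $O$ supported on $A$. The code has \emph{distance at least $d$}, where $d$ is a positive integer, if all sets of fewer than $d$ qubits are correctable.
\end{definition}

Every stabilizer code is of this form. Below, ``code'' means a commuting projector code together with a choice of checks.

\begin{definition}
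The \emph{connectivity graph} of a code has vertex set $V$, two qubits being adjacent when they lie in the support of a common check. Let $B(x,r)$ be the closed ball of radius $r$ about $x$ in this graph. The \emph{growth function} of the code is
\[
\gamma(r)=\max_{x\in V}|B(x,r)|.
\]
\end{definition}

\begin{theorem}
\label{theorem:growth}
There is an absolute constant $c>0$ with the following property. For every code of distance at least $d$ there is an integer $L$ with $1\le L\le\min\{d,\,2\sqrt{n/k}\}$ such that
\[
\gamma(r)\ge c\,\min\left\{r^2e^{cr/L},\ dL\right\}\qquad\text{for all }r\ge1.
\]
\end{theorem}

Informally, the largest balls grow at least as fast as in a hyperbolic plane of curvature about $-1/L^2$, where $1/L^2\ge k/(4n)$, and they keep doing so until their volume is about $dL$. Nothing is assumed about the degrees of the graph or the weights of the checks.

\begin{theorem}
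\label{theorem:construction}
There is an absolute constant $C$ with the following property. For all integers $1\le L\le d$ there is a CSS stabilizer code of distance at least $d$ with $n\le CdL$, $k\ge d/L$, and
\[
\gamma(r)\le C\,\min\left\{r^2e^{Cr/L},\ dL\right\}\qquad\text{for all }r\ge1.
\]
Each of its checks acts on at most $C$ qubits, and each qubit is in at most $C$ checks.
\end{theorem}

The rate $k/n$ of this code is at least $1/(CL^2)$. So, up to absolute constants in the rate, the radius and the volume, a prescribed upper bound on $\gamma$ is compatible with rate $\rho$ and distance $d$ exactly when it dominates $\min\{r^2e^{r/L},dL\}$ for some $L\le\min\{d,\rho^{-1/2}\}$.

\subsection{The assumption of polynomial growth}

\begin{corollary}
\label{corollary:polynomial}
Suppose that a code of distance at least $d\ge2$ satisfies $\gamma(r)\le Kr^\beta$ for all $r\ge1$. Then, with constants depending only on $K$ and $\beta>0$:
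\begin{enumerate}[label=(\roman*)]
\item if $\beta<2$, then $d=O(1)$;
\item if $\beta=2$, then $kd^2=O(n)$;
\item if $\beta>2$, then
\[
d=O(n^{1-1/\beta}\log n)\qquad\text{and}\qquad k\left(\frac{d}{\log^\beta d}\right)^{2/(\beta-1)}=O(n).
\]
\end{enumerate}
For every $\beta\ge2$ there is $K$ such that, for all large $d$, these bounds are attained up to constant factors. In (iii) one code attains both.
\end{corollary}

Thus the doubling assumption can be dropped from \eqref{equation:bpt} when $\beta=2$, and for no larger $\beta$. For example, there are codes with the volume growth bound of $\mathbb Z^3$ and with distance of order $n^{2/3}\log n$.

\begin{remark}
Some of the upper bounds are accessible by earlier methods. Item (i) can be deduced from Papasoglu's theorem that graphs of subquadratic growth have asymptotic dimension at most one \cite{papasoglu-growth}. A qualitative restriction on logical gates that needs no doubling is in \cite[Appendix~B]{ld}. For stabilizer codes, the first bound in (iii) follows from the separator bound of Baspin and Krishna \cite{bk} and ordinary ball growing.

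That separator bound does not give (ii). Indeed, subdivide each edge of a cubic expander on $N$ vertices into about $N/\log^2N$ edges. The resulting graph has quadratic growth, but its balanced separators have at least of order $\sqrt n\log n$ vertices.
\end{remark}

\subsection{Between polynomial growth and expanders}

The two theorems apply to any growth bound. Here is a second example.

\begin{corollary}
\label{corollary:intermediate}
Let $0<\alpha<1$. If a code of distance at least $d\ge2$ satisfies $\gamma(r)\le\exp(Kr^\alpha)$ for all $r\ge1$, then
\[
k/n=O\left((\log d)^{2-2/\alpha}\right),
\]
with a constant depending only on $K$ and $\alpha$. For a suitable $K=K(\alpha)$ and all large $d$, this is attained up to a constant factor.
\end{corollary}

\subsection{Explicit sizes of balls}

We derive Theorem~\ref{theorem:growth} from the following numerical statement.

\begin{theorem}
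\label{theorem:balls}
For every code of distance at least $d$ there is an integer $L$ with $1\le L\le\min\{d,\,2\sqrt{n/k}\}$ such that
\begin{itemize}
\item $\gamma(2t)\ge t^2/2$ for $t=1,\ldots,L$;
\item $\gamma((8m+2)L)\ge\min\{2^{m-1}L^2,\ dL/3\}$ for every integer $m\ge0$.
\end{itemize}
\end{theorem}

The proof, in Section~\ref{section:minimal}, studies a smallest set of qubits with correctable complement. The exchange argument in Lemma~\ref{lemma:exchange} is the one applied to inessential vertex sets by Avvakumov, Balitskiy, Hubard and Karasev \cite[Section~2]{abhk}, a discrete form of the minimal hypersurface arguments of Guth \cite{guth} and Papasoglu \cite{papasoglu-width}. We combine it with ball growing in the manner of \cite{awerbuch,ls}. Growing balls from single vertices would cost a factor $\log L$. We avoid this by showing that the smallest set has only large connected components, which bounds the size of a net in it and lets us grow balls on the net.

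Theorem~\ref{theorem:construction} is proved in Section~\ref{section:construction}, and the corollaries in Section~\ref{section:rates}.

\section{Using a smallest set with correctable complement}
\label{section:minimal}

Fix a code of distance at least $d$. For $U\subseteq V$, let $N_t(U)$ be the set of vertices at distance at most $t$ from $U$, and put $\partial U=N_1(U)\setminus U$. Subsets of correctable sets are correctable, and $V$ is not correctable. Apart from this, we use only the following standard facts, see \cite{bt,bpt,bk}. Their proofs are recalled in the Appendix.

\begin{lemma}
\label{lemma:correctable}
Let $A$ and $T$ be correctable sets.
\begin{enumerate}[label=(\alph*)]
\item If $T\cap N_1(A)=\emptyset$, then $A\cup T$ is correctable.
\item If $\partial A\subseteq T$, then $A\cup T$ is correctable.
\item If $A\cap T=\emptyset$, then $k\le|V\setminus(A\cup T)|$.
\end{enumerate}
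\end{lemma}

Put $Z_0=V$. For $j=1$ and then for $j=2$, choose $Z_j\subseteq Z_{j-1}$ of the smallest cardinality such that $Z_{j-1}\setminus Z_j$ is correctable. By Lemma~\ref{lemma:correctable}(c),
\begin{equation}
\label{equation:k}
|Z_2|\ge k\ge1.
\end{equation}

\begin{lemma}
\label{lemma:exchange}
Let $j\in\{1,2\}$, let $U\subseteq Z_j$, and let $t\ge1$ be an integer. If $N_t(U)$ is correctable, then
\[
|Z_{j-1}\cap N_t(U)|\ge t\,|U|.
\]
\end{lemma}

\begin{proof}
For a correctable set $Y$, put $Z'=(Z_j\setminus Y)\cup(Z_{j-1}\cap\partial Y)$. The set $Z_{j-1}\setminus Z'$ is the union of
\[
Z_{j-1}\cap Y\qquad\text{and}\qquad (Z_{j-1}\setminus Z_j)\setminus N_1(Y).
\]
These two sets are correctable, disjoint, and not joined by any edge. Their union is correctable by Lemma~\ref{lemma:correctable}(a). Hence $|Z'|\ge|Z_j|$, which gives
\[
|Z_{j-1}\cap\partial Y|\ge|Z_j\cap Y|.
\]
Apply this to $Y=N_i(U)$ for $i=0,\ldots,t-1$. Each right-hand side is at least $|U|$, and the sets $\partial N_i(U)$ are disjoint subsets of $N_t(U)$.
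\end{proof}

\begin{lemma}
\label{lemma:components}
For every $x\in Z_1$ and every integer $1\le t\le d$ we have $|Z_1\cap B(x,t)|\ge t$.
\end{lemma}

\begin{proof}
Let $A$ be the component of $x$ in the subgraph induced by $Z_1$. Then $\partial A$ lies in the correctable set $V\setminus Z_1$. If $A$ were correctable, Lemma~\ref{lemma:correctable}(b) would allow us to delete it from $Z_1$, contrary to minimality. So $|A|\ge d$. Therefore $A$ has a connected subset of $t$ vertices containing $x$, and this subset lies in $B(x,t)$.
\end{proof}

At small scales the conclusion of Lemma~\ref{lemma:exchange} holds, up to a factor of two, without any assumption of correctability. We give this property a name.

\begin{definition}
An integer $t\ge1$ is \emph{admissible} if
\[
|Z_{j-1}\cap N_t(U)|\ge \frac t2\,|U|\qquad\text{for }j=1,2\text{ and all }U\subseteq Z_j.
\]
\end{definition}

The integer $1$ is admissible, since $U\subseteq Z_{j-1}\cap N_1(U)$.

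\begin{lemma}
\label{lemma:admissible}
Let $L$ be admissible. Then $L\le2\sqrt{n/k}$, and every set $U\subseteq V$ with $|N_{2L}(U)|<dL/3$ is correctable.
\end{lemma}

\begin{proof}
Apply the definition to the whole sets $Z_1$ and $Z_2$. Together with \eqref{equation:k} this gives
\[
n\ge\frac L2|Z_1|\ge\frac{L^2}4|Z_2|\ge\frac{L^2}4k.
\]

For the second assertion put $v=|N_{2L}(U)|$. The sets $\partial N_i(U)$, $0\le i<L$, are disjoint subsets of $N_{2L}(U)$. So one of the sets $Y=N_i(U)$ has $|\partial Y|\le v/L$. Since $N_L(Z_1\cap Y)\subseteq N_{2L}(U)$, admissibility gives $|Z_1\cap Y|\le2v/L$. The set
\[
T=(Z_1\cap Y)\cup\partial Y
\]
thus has at most $3v/L<d$ elements and is correctable. The set $A=Y\setminus Z_1$ is correctable too, and $\partial A\subseteq T$. By Lemma~\ref{lemma:correctable}(b) the set $A\cup T$ is correctable, and it contains $U$.
\end{proof}

The main step is that a single radius of slow growth allows us to pass to the next scale.

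\begin{lemma}
\label{lemma:step}
Let $L\le d$ be admissible. If for some integer $m\ge1$
\[
\gamma((8m+2)L)<\min\{2^{m-1}L^2,\ dL/3\},
\]
then $L+1$ is admissible.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:admissible}, all balls of radius $8mL$ are correctable.

Let $P$ be a maximal subset of $Z_1$ with pairwise distances greater than $2L$. We claim that
\begin{equation}
\label{equation:net}
|P\cap B(x,8mL)|\le2^m\qquad\text{for every }x\in V.
\end{equation}
Let $W$ be the union of the sets $Z_1\cap B(p,L)$ over $p\in P\cap B(x,8mL)$. These sets are disjoint, and each has at least $L$ elements by Lemma~\ref{lemma:components}. Also $N_L(W)\subseteq B(x,(8m+2)L)$. As $L$ is admissible,
\[
2^{m-1}L^2>|N_L(W)|\ge\frac L2|W|\ge\frac{L^2}2\,|P\cap B(x,8mL)|,
\]
which proves \eqref{equation:net}.

Now let $j\in\{1,2\}$ and $U\subseteq Z_j$. By the maximality of $P$, we can assign each vertex of $U$ to a point of $P$ at distance at most $2L$ from it. The \emph{weight} of $p\in P$ is the number of vertices assigned to $p$.

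Declare all points of $P$ active, and repeat the following while active points remain. Take an active point $p$ of the largest weight, and let $w_i$ be the total weight of the active points in $B(p,8iL)$. By \eqref{equation:net} we have $w_m\le2^mw_0$. Hence $w_{i+1}\le2w_i$ for some $i$ with $0\le i<m$. Call the set of active points in $B(p,8iL)$ a \emph{cluster}, and make all points of $P\cap B(p,8(i+1)L)$ inactive.

Let $U_1,U_2,\ldots$ be the sets of vertices assigned to the successive clusters, and put $t=L+1\le2L$. We have the following.
\begin{itemize}
\item $\sum_s|U_s|\ge|U|/2$, because each cluster carries at least half of the weight made inactive in its round.
\item The sets $N_t(U_s)$ are pairwise disjoint. Indeed, distinct clusters are more than $8L$ apart, so distinct sets $U_s$ are more than $4L\ge2t$ apart.
\item Each $N_t(U_s)$ lies in a ball of radius $8(m-1)L+4L$, and is therefore correctable.
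\end{itemize}
Applying Lemma~\ref{lemma:exchange} to each $U_s$, we obtain
\[
|Z_{j-1}\cap N_t(U)|\ge\sum_s|Z_{j-1}\cap N_t(U_s)|\ge t\sum_s|U_s|\ge\frac t2\,|U|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:balls}]
Let $L\le d$ be the largest integer such that all of $1,\ldots,L$ are admissible. By Lemma~\ref{lemma:admissible}, $L\le2\sqrt{n/k}$.

Take any $x\in Z_1$ and $t\le L$. The set $U=Z_1\cap B(x,t)$ has at least $t$ elements by Lemma~\ref{lemma:components}. Hence $|B(x,2t)|\ge|N_t(U)|\ge t^2/2$, which is the first assertion.

In particular $\gamma(2L)\ge L^2/2$. This implies the second assertion if $m=0$ or if $L=d$. In the remaining case $m\ge1$ and $L+1$ is not admissible, so the second assertion follows from Lemma~\ref{lemma:step}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:growth}]
Take $L$ from Theorem~\ref{theorem:balls}. For $2\le r\le2L$, the choice $t=\lfloor r/2\rfloor$ gives $\gamma(r)\ge r^2/32$, and this bound is trivial for $1\le r<2$. In this range $e^{r/L}$ is bounded.

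For $r=sL$ with $s\ge2$, take $m=\lfloor(s-2)/8\rfloor$. We get
\[
\gamma(r)\ge\min\{2^{s/8-9/4}L^2,\ dL/3\}.
\]
Since $(\ln2)/8>1/20$, the quantity $2^{s/8}L^2$ is at least a positive absolute constant times $s^2e^{s/20}L^2=r^2e^{r/(20L)}$.
\end{proof}

\begin{remark}
In a doubling graph, \eqref{equation:net} holds automatically for some $m$ depending only on the doubling constant. The proof then gives $\gamma((8m+2)L)\ge dL/3$ for this fixed $m$. Together with $L\le2\sqrt{n/k}$ and $\gamma\le n$, this recovers \eqref{equation:bpt} with no logarithms.
\end{remark}

\section{Using good codes}
\label{section:construction}

We replace each qubit of a good code by a patch of surface code and each check by a line joining patches. Gluing surface codes along the pattern of a good code is due to Portnoy \cite{portnoy}, Williamson and Baspin \cite{wb}, and Lin, Wills and Hsieh \cite{lwh}. The code below is a variant of the layer codes of \cite{wb}. Since we need no embedding in a Euclidean space, the size of the patches is a free parameter. What has to be arranged is the bound on growth.

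Recall that a CSS code is given by matrices $H_X,H_Z$ over $\F_2$ with $H_ZH_X^T=0$. Their rows are the $X$-checks and the $Z$-checks. Both spaces
\[
\ker H_Z/\row H_X\qquad\text{and}\qquad\ker H_X/\row H_Z
\]
have dimension $k$, and the distance is the least weight of a vector representing a nonzero class in one of them. The \emph{Tanner graph} joins each check to the qubits it acts on.

We use the existence of good quantum LDPC codes \cite{pk,lz} in the following form.

\begin{theorem}[\cite{pk,lz}]
\label{theorem:good}
There are constants $\Delta$ and $C_0$ such that for every real $N\ge1$ there is a CSS code with $k_0\ge N$ logical qubits and distance $d_0\ge N$, whose Tanner graph has at most $C_0N$ vertices and maximum degree at most $\Delta$.
\end{theorem}

This is usually stated for an infinite sequence of lengths. The lengths in \cite{lz} are proportional to $|\mathrm{PSL}_2(q^i)|$ with $q$ fixed. Consecutive lengths thus have bounded ratio, which gives the statement for all $N$.

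\begin{proof}[Proof of Theorem~\ref{theorem:construction}]
Take the code $(H_X,H_Z)$ of Theorem~\ref{theorem:good} for $N=d/L$. Let $\mathcal T$ be its Tanner graph, with qubits $q\in Q$, $X$-checks $x\in X$, and $Z$-checks $z\in Z$. Color the checks greedily with the colors $1,\ldots,\chi$, where $\chi=(\Delta+1)^4$, so that distinct checks at distance at most $4$ in $\mathcal T$ get different colors. Let $b(x)$ be $2L$ times the color of $x$, let $a(z)$ be $2L$ times the color of $z$, and put $\ell=2\chi L$.

\smallskip
\emph{The new code.} Every new qubit or check has a \emph{label}, which is a vertex of $\mathcal T$, and a \emph{position} in the square $[1,\ell]^2$. They are listed in the table, where $a$ and $b$ run over all integers for which the position lies in the square.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
\text{label}&\text{qubits}&X\text{-checks}&Z\text{-checks}\\ \hline
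q&(a,b),\ \ (a+\frac12,b+\frac12)&(a,b+\frac12)&(a+\frac12,b)\\
x&(a+\frac12,b(x))&(a,b(x))&\text{none}\\
z&(a(z),b+\frac12)&\text{none}&(a(z),b)
\end{array}
\]
We write $(q;a,b)$ for the object with label $q$ and position $(a,b)$, and similarly for the others. A check acts on
\begin{itemize}
\item the qubits with the same label whose position is at Euclidean distance $\frac12$ from its own;
\item the qubits with the same position whose label is adjacent in $\mathcal T$ to its own.
\end{itemize}
The new Tanner graph has degrees at most $\Delta+4$, and $n\le2\ell^2C_0N=O(dL)$. The construction is symmetric under exchanging $X$ with $Z$ and the two coordinates with each other.

We verify that an $X$-check and a $Z$-check share an even number of qubits. If both labels are in $Q$, the checks share two qubits when the labels agree and the positions differ by $(\pm\frac12,\pm\frac12)$, and none otherwise. The checks $(q;a,b+\frac12)$ and $(z;a(z),b')$ meet only if $q$ is adjacent to $z$, $a=a(z)$, and $b'\in\{b,b+1\}$. In that case they share exactly $(q;a,b')$ and $(z;a,b+\frac12)$. The case of labels $x$ and $q$ is symmetric. Finally, checks with labels $x$ and $z$ meet only if both have position $(a(z),b(x))$. Then they share one qubit for each common neighbor of $x$ and $z$ in $\mathcal T$, and the number of these is even. So we have a CSS code $(H_X',H_Z')$.

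\smallskip
\emph{The number of logical qubits.} For a vector $u$ on the new qubits and $a\in\{1,\ldots,\ell\}$, define $p_a(u)\in\F_2^Q$ by
\[
p_a(u)_q=\sum_{b=1}^{\ell}u(q;a,b).
\]
Let $u\in\ker H_Z'$. Summing the checks $(q;a+\frac12,b)$ over $b$ gives
\[
p_a(u)+p_{a+1}(u)=\sum_{x\in X}u(x;a+\tfrac12,b(x))\,h_x,
\]
where $h_x$ is the row of $H_X$ indexed by $x$. So all the vectors $p_a(u)$ are congruent modulo $\row H_X$, and $H_Zp_a(u)$ does not depend on $a$. Summing the checks with label $z$ shows that the coordinate $z$ of $H_Zp_{a(z)}(u)$ is zero. Hence $p_a(u)\in\ker H_Z$ for every $a$.

The map $p_a$ sends the row $(x;a,b(x))$ of $H'_X$ to $h_x$, and all rows not of this form to zero. Thus all the $p_a$ induce the same linear map
\[
p:\ker H_Z'/\row H_X'\longrightarrow\ker H_Z/\row H_X.
\]
It is surjective. Indeed, given $y\in\ker H_Z$, set $u(q;a,1)=y_q$ for all $q$ and $a$, and set $u=0$ elsewhere. Then $u\in\ker H'_Z$ and $p_a(u)=y$.

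To see that $p$ is injective, we count dimensions. Let $\rho_X$, $\rho_Z$, $\rho_X'$, $\rho_Z'$ be the dimensions of the spaces of linear relations among the rows of $H_X$, $H_Z$, $H_X'$, $H_Z'$. Consider a relation among the rows of $H_X'$. Looking at the qubits with label $x$, we see that all checks with label $x$ have the same coefficient $\lambda_x$. Applying $p_1$ gives $\sum_x\lambda_xh_x=0$. If all $\lambda_x$ vanish, then looking successively at the qubits $(q;a,1),(q;a,2),\ldots$ shows that all other coefficients vanish. Therefore $\rho_X'\le\rho_X$, and by symmetry $\rho_Z'\le\rho_Z$.

Each label $q$ has one more qubit than it has checks, and each label $x$ or $z$ has one fewer. Consequently
\[
k=|Q|-|X|-|Z|+\rho_X'+\rho_Z'\le|Q|-|X|-|Z|+\rho_X+\rho_Z=k_0.
\]
So $p$ is an isomorphism, and $k=k_0\ge d/L$.

\smallskip
\emph{The distance.} If $u\in\ker H_Z'\setminus\row H_X'$, then each $p_a(u)$ represents a nonzero class and has weight at least $d_0$. Different values of $a$ involve disjoint sets of new qubits. So the weight of $u$ is at least $\ell d_0\ge d$. By symmetry the same holds with $X$ and $Z$ exchanged.

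\smallskip
\emph{The growth.} A path of length at most $L$ in the connectivity graph gives a walk of at most $2L$ steps in the new Tanner graph. Each step changes the position by at most $\frac12$, so any two positions on the walk are at most $L$ apart. Hence all labels from $X$ seen on the walk have one color, and so do all labels from $Z$.

The labels seen span a connected subgraph of $\mathcal T$. Take a simple path in this subgraph from the first label to the last. Among three consecutive checks on such a path, two would be of the same type, hence of the same color, and at distance at most $4$. This is impossible. The path thus contains at most two checks and has length at most $4$.

It follows that the qubits in a ball of radius $r\ge1$ have at most $(\Delta+1)^{4\lceil r/L\rceil}$ different labels. Their positions are within distance $r$ of the position of the center, so each label occurs at most $2(2r+1)^2$ times. Hence $\gamma(r)\le Cr^2e^{Cr/L}$. Finally, $\gamma(r)\le n\le CdL$.
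\end{proof}

\section{Sharp bounds for particular growth rates}
\label{section:rates}

Take $L$ from Theorem~\ref{theorem:balls} and put $m=\lceil\log_2(d/L)\rceil$. Then $2^{m-1}L^2\ge dL/2$ and $8m+2\le10\log_2(2d/L)$. So every code of distance at least $d$ satisfies
\begin{equation}
\label{equation:one-radius}
\frac{dL}3\le\gamma\left(10L\log_2\frac{2d}L\right)\le n\qquad\text{and}\qquad kL^2\le4n.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{corollary:polynomial}]
Put $N=d/L\ge1$. By \eqref{equation:one-radius} and the growth assumption,
\begin{equation}
\label{equation:polynomial}
NL^{2-\beta}=O\left(\log^\beta(2N)\right).
\end{equation}
If $\beta\le2$, this forces $N=O(1)$, so $kd^2=N^2kL^2=O(n)$. If $\beta<2$, it also forces $L=O(1)$, so $d=O(1)$.

If $\beta>2$, then \eqref{equation:polynomial} gives $d/\log^\beta d=O(L^{\beta-1})$. Combined with $kL^2\le4n$, this is the second bound in (iii). Combined with $L\le3n/d$, it gives $d^\beta=O(n^{\beta-1}\log^\beta d)$. The first bound follows because $d\le n$.

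For sharpness we apply Theorem~\ref{theorem:construction}. When $\beta=2$ we take $L=d$. When $\beta>2$ and $d$ is large, we take
\[
L=\left\lceil\left(d/\log^\beta d\right)^{1/(\beta-1)}\right\rceil\le d,
\]
so that $dL\le(L\log d)^\beta$. Fix $\delta>0$ with $C\delta<(\beta-2)/(\beta-1)$. Then $d^{C\delta}\le L^{\beta-2}$ for large $d$. There are three ranges of radii:
\begin{itemize}
\item if $1\le r\le L$, then $r^2e^{Cr/L}\le e^Cr^\beta$;
\item if $L\le r\le\delta L\log d$, then $r^2e^{Cr/L}\le r^2d^{C\delta}\le r^\beta$;
\item if $r\ge\delta L\log d$, then $dL\le\delta^{-\beta}r^\beta$.
\end{itemize}
So $\gamma(r)\le Kr^\beta$ with $K$ depending only on $\beta$. The inequality $k/n\ge1/(CL^2)$ shows that the second bound in (iii) is attained. The inequality $n\le CdL$ gives $n^{1-1/\beta}=O(d/\log d)$ and $\log n=O(\log d)$, so the first bound is attained as well.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:intermediate}]
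Since $k\le n$, we may assume that $d$ is large. By \eqref{equation:one-radius}, $\log d=O((L\log d)^\alpha)$. Hence $(\log d)^{1/\alpha-1}=O(L)$, and the bound follows from $kL^2\le4n$.

For sharpness take $L=\lceil(\log d)^{1/\alpha-1}\rceil$ in Theorem~\ref{theorem:construction}. If $r\le(\log d)^{1/\alpha}$, then $r/L\le r^\alpha$. For larger $r$ we have $dL\le d^2\le\exp(2r^\alpha)$. In both cases $\gamma(r)\le\exp(Kr^\alpha)$ with $K$ depending only on $\alpha$. The rate of the code is at least $1/(CL^2)$.
\end{proof}

\appendix
\section*{Appendix: properties of correctable sets}

The arguments here are standard, compare \cite{bpt}. We include them because Lemma~\ref{lemma:correctable} is often stated only for stabilizer codes or with thicker boundaries.

\begin{proof}[Proof of Lemma~\ref{lemma:correctable}]
Let $E$ be a set disjoint from $N_1(A)$, and let $O_A$ and $O_E$ be operators supported on $A$ and on $E$. Write $\Pi=\Pi'\Pi''$, where $\Pi'$ is the product of the checks whose supports meet $A$, and $\Pi''$ is the product of the others. Then $\Pi'$ commutes with $O_E$, and $\Pi''$ commutes with $O_A$. If $\Pi O_A\Pi=\kappa\Pi$, we get
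\begin{equation}
\label{equation:decoupling}
\Pi O_AO_E\Pi=\Pi O_A\Pi''\Pi'O_E\Pi=\kappa\,\Pi O_E\Pi.\tag{A.1}
\end{equation}
Taking $E=T$ proves (a), since the products $O_AO_T$ span the operators supported on $A\cup T$.

Let $\psi$ be a maximally entangled state of the code space and a reference system $R$. Let $S$ and $I$ denote von Neumann entropy and mutual information in this state, measured in bits, so that $S(R)=k$. A set $Y$ is correctable exactly when the reduced state on $YR$ is a product, that is, when $I(Y:R)=0$. In the same terms, \eqref{equation:decoupling} says that $I(A:ER)=0$.

For (b), replace $T$ by $T\setminus A$ and put $E=V\setminus(A\cup T)$. This set is disjoint from $N_1(A)$. The state on $ATER$ is pure, so
\[
I(A:R\,|\,T)=I(A:R\,|\,E)=I(A:ER)-I(A:E)=0.
\]
Hence $I(AT:R)=I(T:R)+I(A:R\,|\,T)=0$.

For (c), put $F=V\setminus(A\cup T)$. Correctability, purity and subadditivity give
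\[
S(A)+k=S(AR)=S(TF)\le S(T)+S(F).
\]
Adding the same inequality with $A$ and $T$ exchanged, we obtain $k\le S(F)\le|F|$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abhk}
S.~Avvakumov, A.~Balitskiy, A.~Hubard, and R.~Karasev.
Systolic inequalities for the number of vertices.
arXiv preprint, 2021.

\bibitem{awerbuch}
B.~Awerbuch.
Complexity of network synchronization.
\emph{J. ACM}, 32:804--823, 1985.

\bibitem{bk}
N.~Baspin and A.~Krishna.
Connectivity constrains quantum codes.
\emph{Quantum}, 6:711, 2022. arXiv:2106.00765.

\bibitem{bpt}
S.~Bravyi, D.~Poulin, and B.~Terhal.
Tradeoffs for reliable quantum information storage in 2D systems.
\emph{Phys. Rev. Lett.}, 104:050503, 2010.

\bibitem{bt}
S.~Bravyi and B.~Terhal.
A no-go theorem for a two-dimensional self-correcting quantum memory based on stabilizer codes.
\emph{New J. Phys.}, 11:043029, 2009.

\bibitem{guth}
L.~Guth.
Systolic inequalities and minimal hypersurfaces.
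\emph{Geom. Funct. Anal.}, 19:1688--1692, 2010.

\bibitem{lz}
A.~Leverrier and G.~Z\'emor.
Quantum Tanner codes.
In \emph{Proc. 63rd IEEE Symposium on Foundations of Computer Science}, 2022.

\bibitem{lwh}
T.-C.~Lin, A.~Wills, and M.-H.~Hsieh.
Optimal geometrically local quantum and classical codes from subdivision.
arXiv:2309.16104.

\bibitem{ls}
N.~Linial and M.~Saks.
Low diameter graph decompositions.
\emph{Combinatorica}, 13:441--454, 1993.

\bibitem{ld}
Y.~Lu and X.~Ding.
Saturating intrinsic geometry constraints of quantum codes.
arXiv:2612.02388, 2026.

\bibitem{lfl}
Y.~Lu, E.~X.~Fu, and Z.-W.~Liu.
Intrinsic locality dimension of quantum codes.
arXiv:2605.31441, 2026.

\bibitem{pk}
P.~Panteleev and G.~Kalachev.
Asymptotically good quantum and locally testable classical LDPC codes.
In \emph{Proc. 54th ACM Symposium on Theory of Computing}, 2022.

\bibitem{papasoglu-width}
P.~Papasoglu.
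Uryson width and volume.
\emph{Geom. Funct. Anal.}, 30:574--587, 2020.

\bibitem{papasoglu-growth}
P.~Papasoglu.
Polynomial growth and asymptotic dimension.
arXiv:2107.01972.

\bibitem{portnoy}
E.~Portnoy.
Local quantum codes from subdivided manifolds.
arXiv:2303.06755.

\bibitem{wb}
D.~J.~Williamson and N.~Baspin.
Layer codes.
\emph{Nat. Commun.}, 15, 2024.

\bibitem{zjd}
G.~Zhu, T.~Jochym-O'Connor, and A.~Dua.
Topological order, quantum codes and quantum computation on fractal geometries.
arXiv:2108.00018.

\end{thebibliography}

\end{document}
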